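# Inequalities for the Top Quark Decay Vertex in Standard Model Extensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The size and hierarchy of loop-induced $tbW$ couplings have so far been inferred from parameter scans. We derive analytic one-loop bounds for any number of Higgs doublets and neutral singlets, with arbitrary $CP$ violation. If the charged Higgs bosons are heavier than the top quark, their top-Yukawa contribution obeys $\mathrm{Re}\,f_L\le-(3m_t^2/m_W^2-2)^{1/2}|g_R|$. The constant is within 16% of the best possible one. In the alignment limit this contribution always lowers the $t\to bW$ width, and we determine its exact maximum of $|g_R|$. We also bound the effects of Higgs mixing, of bottom Yukawa couplings and of gluino loops, and apply the results to top-color assisted technicolor.

## 1 Introduction

The $tbW$ vertex controls top quark decay and single top production. Two of its form factors interfere with the Born amplitude of the Standard Model (SM): the left-chiral coupling $f_L$ and the tensor coupling $g_R$. To interpret a measurement, one needs to know which pairs $(f_L,g_R)$ a class of models can produce.

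Bernreuther, González and Wiebusch [1], extending earlier computations of the width [2, 3], evaluated these couplings in three models: the type-II two-Higgs doublet model (2HDM), the minimal supersymmetric SM (MSSM), and top-color assisted technicolor (TC2). At the points they examined, the couplings stayed below 1% in the first two models, TC2 lowered $f_L$ by several percent, and $|\mathrm{Re}\,g_R|<|\mathrm{Re}\,f_L|$ held throughout. Later work added complex Yukawa couplings [4] and LHC constraints [5], again by numerical evaluation with two doublets. Effective field theory limits the width empirically [6]. Dispersion relations fix the signs of certain dimension-six coefficients when the new particles are heavy [7]. We know of no earlier inequality between $f_L$ and $g_R$, and of no bound on them that is uniform in the number of doublets.

Here we prove such bounds, without expanding in masses or mixing angles. For the top-Yukawa loops with charged Higgs bosons, the observed hierarchy becomes the inequality $|g_R|\le0.291\,|\mathrm{Re}\,f_L|$, with $\mathrm{Re}\,f_L\le0$. We also show that the sign and the hierarchy can both reverse when the bottom Yukawa coupling dominates.

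Several ideas are borrowed. That symmetry breaking lowers a vector form factor at second order goes back to Ademollo and Gatto and to Quinn and Bjorken [8]. Our integral representation is a one-loop case of the light-front overlap formulae [9] in impact parameter space [10]. Burkardt applied the Schwarz inequality in that space to the helicity-flip distribution of the nucleon [11]. The new step is to control a timelike transition with these tools and to eliminate the neutral Higgs spectrum from the bound.

Section 2 fixes conventions. Section 3 derives the representation and applies it to multi-doublet models, the MSSM and TC2. Section 4 summarizes the results and their limits.

## 2 The $tbW$ vertex: conventions and observables

We write the amplitude of $t(p)\to b(p')W^+(q)$ as in [1]:
$$
\mathcal M=-\frac{g_W}{\sqrt2}\,\epsilon^{\mu*}\bar u_b\Big[(1+f_L)\gamma_\mu P_L+f_R\gamma_\mu P_R+\frac{i\sigma_{\mu\nu}q^\nu}{m_W}(g_LP_L+g_RP_R)\Big]u_t .\tag{2.1}
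$$
All statements refer to one-loop order in the on-shell $G_F$ scheme. The SM contribution, with a Higgs mass $m_h$ between 120 and 126 GeV, is subtracted. We set $V_{tb}=1$ and $m_b=0$, but keep the couplings of $b_R$ to non-standard doublets. Higgs couplings to the first two generations are neglected.

Numbers are quoted for $m_t=172.6$ GeV, $m_W=80.398$ GeV, $v=246.2$ GeV and $\alpha_s=0.1176$. Unless $m_t$ or a unit is displayed, **masses are in units of $m_t$**. We put $\eta=m_W^2/m_t^2\simeq0.217$.

To first order, the longitudinal and transverse amplitudes are proportional to $1+f_L-\sqrt\eta\,g_R$ and $1+f_L-g_R/\sqrt\eta$. Their Born rates are in the ratio $1:2\eta$. The width $\Gamma(t\to bW)$ and the longitudinal fraction therefore change by
$$
\frac{\delta\Gamma}{\Gamma}=2\,\mathrm{Re}\,f_L-\frac{6\sqrt\eta}{1+2\eta}\,\mathrm{Re}\,g_R,\qquad
\delta F_0=\frac{4\sqrt\eta\,(1-\eta)}{(1+2\eta)^2}\,\mathrm{Re}\,g_R .\tag{2.2}
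$$

The transverse $W$ self-energy $\Sigma$ enters $f_L$ through the $W$ residue and through muon decay. A twice-subtracted dispersion relation gives its contribution as
$$
f^W=\frac12\Big[\frac{\Sigma(m_W^2)-\Sigma(0)}{m_W^2}-\Sigma'(m_W^2)\Big]
=-\frac{m_W^2}{2\pi}\int\frac{ds\;\mathrm{Im}\,\Sigma(s)}{s\,(s-m_W^2)^2}.\tag{2.3}
$$
Every additional physical cut lowers $f_L$.

## 3 Bounds on the form factors in SM extensions

Most of the diagrams we need contain a fermion $\chi$ of mass $m$ and two scalars, with the $W$ attached to the scalars. Let $S_i$ and $S'_j$ have masses $M_i$ and $M'_j$, and let
$$
\mathcal L=-S_i^\dagger\bar\chi(a_iP_L+\tilde a_iP_R)t-S_j'^\dagger\bar\chi\,c_jP_Lb
-\frac{ig_W}{\sqrt2}W^-_\mu U^*_{ij}\big(S_j'^\dagger\partial^\mu S_i-S_i\partial^\mu S_j'^\dagger\big)+\text{h.c.}\tag{3.1}
$$
Couplings of $b_R$ to $\chi$ do not affect $f_L$ or $g_R$. For scalars built from $SU(2)$ doublets and singlets, gauge invariance gives
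$$
\|U\|\le1,\qquad Uc=a,\qquad U^\dagger a=c.\tag{3.2}
$$

We assign the Feynman parameters $x$, $zu$, $zw$ to $\chi$, $S_i$, $S'_j$, where $z=1-x$ and $w=1-u$. Both $x$ and $u$ run from 0 to 1. The denominator is
$$
\Delta_{ij}=u\alpha_i^2+w\beta_j^2-uw\omega^2,\qquad
\alpha_i^2=xm^2+zM_i^2-xz,\qquad \beta_j^2=xm^2+zM_j'^2,\qquad \omega^2=z^2q^2 .\tag{3.3}
$$
After shifting the momentum of $\chi$ to $\ell+z(up+wp')$, the numerator in $D$ dimensions is
$$
\bar u_b\Big[-\tfrac2D\,\ell^2a_i\,\epsilon^*\!\cdot\gamma\,P_L+2x\,\epsilon^*\!\cdot p\,(zua_i+m\tilde a_i)P_R\Big]u_t .
$$
The Gordon identity replaces $2p^\mu P_R$ by $\gamma^\mu P_L+i\sigma^{\mu\nu}q_\nu P_R$. Hence
$$
g_R=\frac{\sqrt\eta}{16\pi^2}\sum_{ij}(U_{ij}c_j)^*\int dx\,du\;xz\,\frac{zua_i+m\tilde a_i}{\Delta_{ij}},\tag{3.4}
$$
$$
f_L=\frac1{16\pi^2}\sum_{ij}(U_{ij}c_j)^*a_i\int dx\,du\;z\,(C_{UV}-\ln\Delta_{ij})+\frac{g_R}{\sqrt\eta}+\frac{\delta Z_t+\delta Z_b}{2}.\tag{3.5}
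$$
Here $C_{UV}$ is the ultraviolet pole, and the on-shell constants of the left-handed fields are
$$
\begin{aligned}
16\pi^2\,\delta Z_t&=-\sum_i\int dx\,z\Big[|a_i|^2(C_{UV}-\ln\alpha_i^2)+x\,\frac{z(|a_i|^2+|\tilde a_i|^2)+2m\,\mathrm{Re}\,a_i^*\tilde a_i}{\alpha_i^2}\Big],\\
16\pi^2\,\delta Z_b&=-\sum_j\int dx\,z\,|c_j|^2(C_{UV}-\ln\beta_j^2).
\end{aligned}\tag{3.6}
$$
The poles cancel by (3.2).

Two steps bring these expressions into a form with visible signs. First, $\Delta+z\,\partial_x\Delta=m^2-z^2u+uw\omega^2$, so a partial integration gives
$$
\int dx\Big[-z\ln\Delta+\frac{xz^2u}{\Delta}\Big]=\int dx\;x\Big[-\ln\Delta-1+\frac{m^2+uw\omega^2}{\Delta}\Big].\tag{3.7}
$$
The cases $u=1$ and $u=0$ apply to (3.6).

Second, we introduce a radial variable $r$ with the notation
$$
\langle F,G\rangle=\int_0^\infty2r\,dr\,F^\dagger G,\qquad \|F\|^2=\langle F,F\rangle,\qquad \dot F=-\partial_rF .
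$$
Let $I_n=I_n(\omega r)$, $J=I_1/\omega$ and $K_\alpha=K_0(\alpha r)$, in terms of modified Bessel functions. Then
$$
\begin{gathered}
\langle K_\beta,I_0K_\alpha\rangle=\int\frac{du}{\Delta},\qquad
\langle \dot K_\beta,JK_\alpha\rangle=\int\frac{u\,du}{\Delta},\qquad
\langle K_\beta,J\dot K_\alpha\rangle=\int\frac{w\,du}{\Delta},\\
\int_0^\infty2r\,dr\,\big[I_0\dot K_\alpha\dot K_\beta-K_1(r)^2\big]=\int du\Big[-\ln\Delta+\frac{uw\omega^2}{\Delta}\Big].
\end{gathered}\tag{3.8}
$$
To check these, insert $K_\alpha=\frac12\int d\tau\,\tau^{-1}e^{-\tau\alpha^2-r^2/4\tau}$ for both factors and call the two parameters $u\tau$ and $w\tau$. Then use $\int2r\,dr\,I_0e^{-r^2/4T}=4Te^{T\omega^2}$ and its derivatives in $\omega$ and $T$, at $T=uw\tau$.

Define the vectors $A_i=a_iK_{\alpha_i}$, $\tilde A_i=\tilde a_iK_{\alpha_i}$ and $Y_j=c_jK_{\beta_j}$, and the two-component wave functions
$$
\Psi_t=(\dot A,\;mA+z\tilde A),\qquad \Psi_b=(\dot Y,\;mY).\tag{3.9}
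$$
The constant in (3.7) and the subtraction in (3.8) cancel in the same way as the poles. We obtain
$$
\mathrm{Re}\,f_L=-\frac1{32\pi^2}\int dx\,x\int2r\,dr\,\Big[|\Psi_t|^2+|\Psi_b|^2-2I_0\,\mathrm{Re}\,(U\Psi_b)^\dagger\Psi_t\Big],\tag{3.10}
$$
$$
g_R=\frac1{16\pi^2}\int dx\,x\,\Big[\langle I_1U\dot Y,\;m\tilde A+zA\rangle+m\,\langle I_1UY,\;\dot{\tilde A}\rangle\Big].\tag{3.11}
$$
The last formula is for $q^2=\eta$, where $z\sqrt\eta\,J=I_1$.

For $q^2\le0$, as in $t$-channel single top production, $I_0$ becomes an ordinary Bessel function of modulus at most one. The bracket in (3.10) is then non-negative. Thus **these loops give $\mathrm{Re}\,f_L(q^2)\le0$ at every spacelike momentum transfer**, provided the top cannot decay into $\chi S_i$.

In top decay $I_0>1$, and the sign is no longer automatic. The bracket is at least
$$
|\Psi_t-I_0U\Psi_b|^2-(I_0^2-1)|\Psi_b|^2 .\tag{3.12}
$$
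The negative term can be summed exactly. We have
$$
I_0(s)^2=\sum_{n\ge0}\frac{(2n)!}{(n!)^4}\Big(\frac s2\Big)^{2n},\qquad
\int_0^\infty2r^{2n+1}K_0(r)^2\,dr=\frac{4^n(n!)^4}{(2n+1)!}.
$$
For $I_1^2$ the coefficient carries an extra factor $n/(n+1)$, and for $K_1^2$ the moment carries an extra factor $(n+1)/n$ [12]. With $\sigma_j=\omega/\beta_j<1$ it follows that
$$
\langle\Psi_b,(I_0^2-1)\Psi_b\rangle=\sum_j|c_j|^2R_j,\qquad
R_j=\sum_{n\ge1}\frac{\sigma_j^{2n}}{2n+1}\Big[\frac{n+1}n+\frac{m^2}{\beta_j^2}\Big],\tag{3.13}
$$
$$
\|I_1\Psi_b\|^2=\sum_j|c_j|^2\sum_{n\ge1}\frac{\sigma_j^{2n}}{2n+1}\Big[1+\frac{n\,m^2}{(n+1)\beta_j^2}\Big].\tag{3.14}
$$
In particular,
$$
R_j\le\frac{\sigma_j^2}{1-\sigma_j^2}\Big(\frac23+\frac{m^2}{3\beta_j^2}\Big).\tag{3.15}
$$

Absolute bounds on $g_R$ will follow from a Laplace representation. Suppose $\Delta_{ij}=\Delta_0+e_i+e'_j$ with $\Delta_0>0$ and $e_i,e'_j\ge0$. The diagonal matrices $\Pi=e^{-\tau e}$ and $\Lambda=e^{-\tau e'}$ lie between 0 and 1, and (3.4) becomes
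$$
g_R=\frac{\sqrt\eta}{16\pi^2}\int dx\,du\;xz\int_0^\infty d\tau\,e^{-\tau\Delta_0}\,V^\dagger\Pi\,(zua+m\tilde a),\qquad V=U\Lambda c .\tag{3.16}
$$

### 3.1 Multi-Higgs doublet extensions

Consider $N$ doublets and any number of neutral singlets, with an arbitrary potential. We choose the basis in which $\Phi_1$ carries the vacuum expectation value and $\Phi_j$, $j\ge2$, contains the mass eigenstate $H_j^+$. We assume $M'_j\ge M>1$, so that $t\to bH^+$ is closed. The real neutral eigenstates $\phi_i$ have arbitrary masses $M_i>0$. Write
$$
\Phi_1^0=(v+\kappa_i\phi_i+iG^0)/\sqrt2,\qquad \Phi_j^0=U_{ij}\phi_i .
$$
Orthogonality of the neutral mixing matrix (cf. [13]) gives $U^\dagger U=1$, $U^TU=0$, $U^T\kappa=0$ and $\kappa^T\kappa=1$. Every complex vector $X$ therefore satisfies
$$
|X|^2\ge|U^\dagger X|^2+|U^\dagger X^*|^2+|\kappa^TX|^2 .\tag{3.17}
$$

The Yukawa couplings are
$$
\mathcal L_Y=-\sqrt2\,y_0\,\bar t_R\tilde\Phi_1^\dagger Q_L-\sum_j\big(c_j\,\bar t_R\tilde\Phi_j^\dagger+d_j\,\bar b_R\Phi_j^\dagger\big)Q_L+\text{h.c.},\qquad y_0=\frac{m_t}{v},\tag{3.18}
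$$
with complex $c_j$ and $d_j$. The neutral top couplings are $a=Uc+y_0\kappa$ and $\tilde a=a^*$. In the type-II 2HDM, $|c|=\sqrt2\,m_t\cot\beta/v$ and $|d|=\sqrt2\,m_b\tan\beta/v$. The *alignment limit* means that $\kappa$ is a mass eigenvector with mass $m_h$.

In Feynman gauge we decompose
$$
f_L=f^t+f^b+f^G+f^W,\qquad g_R=g^t+g^b+g^G .\tag{3.19}
$$

- The part $t$ is (3.10), (3.11) with $\chi=t$, $S=\phi$ and $S'=-H^-$, with the component $\kappa^T\Psi_t$ omitted. It also contains the term of $\delta Z_t$ from $t_R\to b_LH^+$.
- The part $b$ contains the terms quadratic in $d$, with $\chi=b$, $S=H^+$ and $S'=\phi$.
- The part $G$ contains $\kappa^T\Psi_t$ and the $(t,\phi,G^-)$ and $(t,\phi,W^-)$ triangles, minus their SM values.

Each part is ultraviolet finite. All other diagrams either equal their SM counterparts or require an external $b_R$. In the alignment limit $f^G=g^G=0$ and $f^W\le0$.

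**The top-Yukawa contribution.** Our main result is that, for $\eta\le0.22$ and for all masses, mixings and phases as above,
$$
\boxed{\;\mathrm{Re}\,f^t\le-\sqrt\lambda\;|g^t|,\qquad \lambda=\frac{3m_t^2}{m_W^2}-2\;}\tag{3.20}
$$
Numerically, $1/\sqrt\lambda\simeq0.291$.

To prove it, note that now $m=1$ and $\beta_j^2=x+zM_j'^2\ge1$. By (3.6), the loop $t_R\to b_LH_j^+$ adds $|c_j|^2z^2/\gamma_j^2$ to the $r$-integral in (3.10), where
$$
\gamma_j^2=z(M_j'^2-x)=\beta_j^2-(1-z^2).
$$
Apply (3.17) to $\Psi_t$, complete the square in $U^\dagger\Psi_t$, and use (3.13). This gives
$$
-32\pi^2\,\mathrm{Re}\,f^t\ge\int dx\,x\Big\{\|U^\dagger\Psi_t-I_0\Psi_b\|^2+\|U^\dagger\Psi_t^*\|^2+\sum_j|c_j|^2\Big(\frac{z^2}{\gamma_j^2}-R_j\Big)\Big\}.\tag{3.21}
$$

Because the neutral fields are real, $\tilde A=A^*$ and $\Psi_t^*=(\dot{\tilde A},\,\tilde A+zA)$. These are exactly the two functions that appear in (3.11). The Schwarz inequality therefore gives
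$$
32\pi^2\sqrt\lambda\,|g^t|\le\int dx\,x\Big\{\|U^\dagger\Psi_t^*\|^2+\lambda\,\|I_1\Psi_b\|^2\Big\}.\tag{3.22}
$$
When we subtract (3.22) from (3.21) and discard the first square, the neutral masses and mixings disappear. By (3.13) and (3.14), it remains to show for each charged state that
$$
\int dx\,x\Big(\frac{z^2}{\gamma^2}-\mathcal N\Big)\ge0,\qquad
\mathcal N=\sum_{n\ge1}\frac{\sigma^{2n}}{2n+1}\Big(\lambda+1+\frac1n\Big)\Big(1+\frac{n}{(n+1)\beta^2}\Big),\tag{3.23}
$$
where $\sigma^2=\eta z^2/\beta^2\le\eta z^2$.

Since $\lambda+2=3/\eta$, the term $n=1$ equals $z^2/\beta^2+z^2/(2\beta^4)$. Each term with $n\ge2$ is at most $3\sigma^{2n}/[\eta(n+1)]$. Their sum is therefore at most
$$
\frac{\eta z^4}{\beta^4}\Big[1+\frac{3\eta z^2}{4(1-\eta)}\Big].
$$
Also, $1/\gamma^2\ge1/\beta^2+(1-z^2)/\beta^4$. Combining these estimates,
$$
\frac{z^2}{\gamma^2}-\mathcal N\ge\frac{z^2}{\beta^4}H(z),\qquad H(z)=\frac12-(1+\eta)z^2-\frac{3\eta^2z^4}{4(1-\eta)} .
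$$

Both $H$ and $\beta^{-4}=[1+z(M'^2-1)]^{-2}$ decrease with $z$. By Chebyshev's integral inequality, the mean of their product with respect to the density $12xz^2$ is at least the product of their means. The means of $z^2$ and $z^4$ are $2/5$ and $3/14$, so the mean of $H$ is
$$
\frac1{10}-\frac{2\eta}5-\frac{9\eta^2}{56(1-\eta)} .
$$
This decreases with $\eta$ and exceeds $0.002$ at $\eta=0.22$. That proves (3.23), and hence (3.20). The inequality is strict whenever $c\neq0$.

To test the constant, take an aligned 2HDM with a common heavy mass $M\to\infty$. The first inequality (3.21) is then an equality and its first square is of higher order. The terms $\|U^\dagger\Psi_t^*\|^2/|c|^2$ and $z^2/\gamma^2$ both tend to $z/M^2$, and $R\to2\eta z/(3M^2)$. Together with (3.4), this gives
$$
\mathrm{Re}\,f^t\simeq-\frac{(3-\eta)|c|^2}{288\pi^2M^2},\qquad g^t\simeq\frac{\sqrt\eta\,|c|^2}{192\pi^2M^2}.\tag{3.24}
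$$
The ratio of the moduli is $0.251$. The optimal constant in $|g^t|\le C\,|\mathrm{Re}\,f^t|$ thus lies between $0.251$ and $0.291$.

In the alignment limit with $d=0$, we have $f^W\le0$, so (3.20) holds for the complete form factors. Equation (2.2) then gives
$$
2.57\,\mathrm{Re}\,f_L\le\frac{\delta\Gamma}{\Gamma}\le1.43\,\mathrm{Re}\,f_L\le0,\qquad |\delta F_0|\le0.15\,\Big|\frac{\delta\Gamma}{\Gamma}\Big| .\tag{3.25}
$$
In these models, the helicity fractions cannot shift unless the width falls.

**The maximum of the tensor coupling.** In the alignment limit the SM-like state drops out, and we may put $a=Uc$. Let the other neutral masses lie in $[\mu,\mu']$. Let $\Delta(\mu,M)$ denote (3.3) with $m=1$, $M_i=\mu$ and $M'_j=M$, and define
$$
\mathcal F_n(\mu)=\int dx\,du\;\frac{xz\,(zu)^n}{\Delta(\mu,M)} .
$$
At fixed $|c|^2=\sum_j|c_j|^2$, the maximum over all $N$, masses, mixings and phases is
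$$
\max|g^t|=\frac{\sqrt\eta\,|c|^2}{32\pi^2}\Big[\mathcal F_0(\mu)-\mathcal F_0(\mu')+\mathcal F_1(\mu)+\mathcal F_1(\mu')\Big].\tag{3.26}
$$

To see this, use (3.16) with $\Delta_0=\Delta(\mu,M)$. Then $\Pi_0\le\Pi\le1$, with $\Pi_0=e^{-\tau zu(\mu'^2-\mu^2)}$. Write
$$
\Pi=\tfrac12(1+\Pi_0)+\tfrac12(1-\Pi_0)\Theta,
$$
where $\Theta$ is real and $\|\Theta\|\le1$. For the first term we use $V^\dagger a=c^\dagger\Lambda c\in[0,|c|^2]$ and $V^\dagger a^*=0$.

For the second term, $V^TV=0$ implies that the real and imaginary parts of $e^{i\theta}V$ both have length $|V|/\sqrt2$, for every $\theta$. The same holds for $a$. Since $zua+a^*=(1+zu)\,\mathrm{Re}\,a-i(1-zu)\,\mathrm{Im}\,a$,
$$
\mathrm{Re}\,(e^{i\theta}V)^\dagger\Theta\,(zua+a^*)\le\tfrac12|V||a|\big[(1+zu)+(1-zu)\big]\le|c|^2 .
$$
Hence $|V^\dagger\Pi(zua+a^*)|\le\frac12|c|^2[(1+\Pi_0)zu+1-\Pi_0]$. Integration gives (3.26) as an upper bound.

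Equality holds for $N=2$, $U=(1,i)^T/\sqrt2$ and real $c$, with $m_{H^0}=\mu$, $m_{A^0}=\mu'$ and $m_{H^+}=M$. Additional doublets, singlets and $CP$ phases therefore cannot raise the maximum.

Using $\mathcal F_1\le\mathcal F_0$ and $\Delta(\mu,M)\ge z[u\mu^2+w(M^2-\eta)]$, we obtain a bound that does not involve $\mu'$:
$$
|g^t|\le\frac{\sqrt\eta\,|c|^2}{32\pi^2}\int_0^1du\,\frac{1/2+u/6}{u\mu^2+w(M^2-\eta)} .\tag{3.27}
$$
For the mass limits of [1], $\mu=120$ GeV and $M=320$ GeV, this is below $6.3\times10^{-4}|c|^2$. For $\mu=M=500$ GeV it is below $1.1\times10^{-4}|c|^2$.

**The size of $f^t$.** We remain in the alignment limit and let all non-standard masses lie in $[\mu,\mu']$, with $\mu>1$. Define
$$
\rho=\frac{\mu'^2}{\mu^2}\Big(1+\frac1{\mu^2}\Big),\qquad E(\rho)=\frac{\rho+1}{\rho-1}\ln\rho-2,\qquad j_\mu=\int\frac{x\,dx}{x^2+z\mu^2}.
$$
For $\mu\ge2$ one has $j_\mu\le1-\ln2$. We claim that
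$$
-\mathrm{Re}\,f^t\le\frac{|c|^2}{32\pi^2}\bigg[\sqrt{\big(\tfrac12+2j_\mu\big)E(\rho)}+\frac{0.77}{\sqrt{\mu^2-1}}\bigg]^2 .\tag{3.28}
$$

Here (3.12) is an equality. With $X=A-UY$, its first term is the square of
$$
(\dot X,X)+(0,zA^*)-(I_0-1)U\Psi_b .
$$
We drop the term $-R_j$ and apply the triangle inequality to these three pieces.

The two-dimensional Fourier transform of $K_\alpha$ is $(k^2+\alpha^2)^{-1}$, with measure $dk^2$. All $\alpha_i^2$ and $\beta_j^2$ lie between $\Delta_-=x^2+z\mu^2$ and $\Delta_+=x+z\mu'^2\le\rho\Delta_-$. Subtracting the midpoint of the range from both propagator matrices gives
$$
|\hat X|\le|c|\big[(k^2+\Delta_-)^{-1}-(k^2+\Delta_+)^{-1}\big].
$$
Integrating its square with weight $k^2$ gives $\|\dot X\|^2\le|c|^2E(\rho)$. The mean of $k^2$ with respect to the squared bracket is at least $\Delta_-/2$, which is its value for the faster-falling weight $(k^2+\Delta_-)^{-4}$. Hence $\|X\|^2\le2|c|^2E(\rho)/\Delta_-$. This yields the first term of (3.28).

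The second piece and the $\gamma_j$ term together have squared norm at most $|c|^2/[3(\mu^2-1)]$. By $(I_0-1)^2\le I_0^2-1$ and (3.15), the third piece has squared norm at most $\eta|c|^2/[6(\mu^2-1)]$. Finally, $1/\sqrt3+\sqrt{\eta/6}<0.77$, which proves (3.28).

For masses between 500 GeV and 1 TeV, (3.28) gives $\mathrm{Re}\,f^t\ge-2.7\times10^{-3}|c|^2$ for every $N$. As $\mu\to\infty$ at fixed $\mu'/\mu$, the bound tends to $|c|^2E(\rho)/64\pi^2$. This value is attained when the neutral and charged states sit at opposite ends of the interval. Since $E$ grows like $\ln\rho$, a limit on the mass ratios cannot be dispensed with.

**The bottom-Yukawa contribution.** Here (3.1) applies with $m=0$ and $(a,c,U)\to(d,U^*d,U^T)$. The charged states now belong to $\Psi_t$ and have $\alpha_j=\gamma_j$. We therefore complete the square with the roles of $\Psi_t$ and $\Psi_b$ exchanged.

Equation (3.15) then holds with $\sigma^2=\omega^2/\gamma_j^2$, for which $\sigma^2/(1-\sigma^2)\le z\eta/(M^2-1)$. In (3.16) we may take $\Delta_0=uz(M^2-1)$ and use $|V^\dagger\Pi d|\le|d|^2$. For arbitrary neutral masses and mixing, this gives
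$$
\mathrm{Re}\,f^b\le\frac{\eta\,|d|^2}{288\pi^2(M^2-1)},\qquad |g^b|\le\frac{\sqrt\eta\,|d|^2}{96\pi^2(M^2-1)} .\tag{3.29}
$$

For a common heavy mass, the first bound is asymptotically attained and $g^b\simeq\sqrt\eta\,|d|^2/(192\pi^2M^2)$. Then $\mathrm{Re}\,f^b>0$ and $g^b\simeq3.2\,\mathrm{Re}\,f^b$. The hierarchy $|\mathrm{Re}\,g_R|<|\mathrm{Re}\,f_L|$ is thus reversed when $d$ dominates.

The sum of the bounds (3.27) and (3.29) is convex in $\tan^2\beta$. Evaluating it at $\tan\beta=0.5$ and $50$ shows that $|g_R|<2.5\times10^{-3}$ on the whole aligned part of the 2HDM range of [1].

**Departures from alignment.** Put $\xi_i=\kappa_ia_i/y_0$, so that $\sum_i\xi_i=1$, and define
$$
\xi=\sum_{M_i\ne m_h}|\xi_i|,\qquad \zeta=\sum_{M_i\ne m_h}\kappa_i^2 .
$$
Both vanish in the alignment limit. In this paragraph we assume $M_i\ge m_h$ whenever $\kappa_i\ne0$. Let $\Delta_G(M_i)$ and $\beta_G$ denote (3.3) with $m=1$ and $M'=m_W$.

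The $G^-$ triangle is given by (3.4) and (3.5) with $U_{ij}c_j\to y_0\kappa_i$. The $W^-$ triangle contains the $\phi_iWW$ coupling $2\eta y_0\kappa_i$. Its numerator is $\gamma^\mu P_L(k\cdot\gamma+1)(a_iP_L+a_i^*P_R)$, where $k\to z(up+wp')$. It contributes
$$
\delta f_L=\frac{2\eta y_0\kappa_i}{16\pi^2}\int dx\,du\,\frac{z(a_i+za_i^*)}{\Delta_G},\qquad
\delta g_R=\frac{2\eta^{3/2}y_0\kappa_ia_i^*}{16\pi^2}\int dx\,du\,\frac{z^2w}{\Delta_G}.
$$

Since $\Delta_G$ increases with $M_i$, it follows that
$$
|g^G|\le\xi\,g_h,\qquad g_h=\frac{\sqrt\eta\,y_0^2}{16\pi^2}\int dx\,du\,\frac{xz(1+zu)+2\eta z^2w}{\Delta_G(m_h)} .\tag{3.30}
$$
The number $g_h$ is the sum of these two triangles in the SM, about $0.8\times10^{-3}$ according to Table V of [5].

For $f^G$, abbreviate $K_h=K_{\alpha_h}$ and $K_G=K_{\beta_G}$. Write $\kappa^TA=y_0(K_h+\delta)$, with $\delta=\sum_i\xi_i(K_{\alpha_i}-K_h)$. After the SM subtraction,
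$$
\begin{aligned}
\frac{16\pi^2}{y_0^2}\,\mathrm{Re}\,f^G=\int dx\,\Big\{&x\,\mathrm{Re}\langle\dot\delta,\,I_0\dot K_G-\dot K_h\rangle
+(1+z)\,\mathrm{Re}\langle\delta,\,(x+2\eta z)I_0K_G-x(1+z)K_h\rangle\\
&-\frac x2\big(\|\dot\delta\|^2+\|\delta+z\delta^*\|^2\big)\Big\}.
\end{aligned}
$$
We drop the squares and integrate the first term by parts, using $r^{-1}\partial_r(r\dot K_\alpha)=-\alpha^2K_\alpha$. The boundary terms vanish. With (3.8) we find
$$
\mathrm{Re}\,f^G\le\frac{y_0^2}{16\pi^2}\sum_i\mathrm{Re}\,\xi_i\,\big[L(M_i)-L(m_h)\big],\qquad L=L_+-L_- ,\tag{3.31}
$$
$$
L_+(M_i)=\int dx\,du\,\frac{z\,[xzu\eta+x(2-\eta)+2\eta(1+z)]}{\Delta_G(M_i)},\qquad
L_-(M_i)=\int dx\,du\,\frac{(4-m_h^2)\,xz}{u\alpha_i^2+w\alpha_h^2}.
$$
Both $L_\pm$ are positive and decreasing. The bracket in (3.31) therefore lies between $-L_+(m_h)$ and $L_-(m_h)$.

Because $m_h^2\ge2\eta$, we have $\Delta_G(m_h)\ge x^2+z\eta$. Using $x^2+z\eta\ge2x\sqrt{z\eta}$, the analogous bound for $\alpha_h^2$, and $z\eta/(x^2+z\eta)\le\eta/(x^2+\eta)$, we obtain
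$$
L_+(m_h)\le\frac{2-\eta/2}{3\sqrt\eta}+4\sqrt\eta\,\arctan\frac1{\sqrt\eta}-\eta\ln\Big(1+\frac1\eta\Big)<3.1,
$$
$$
L_-(m_h)\le\frac{4-m_h^2}{3m_h}<1.7,\qquad
g_h\le\frac{\sqrt\eta\,y_0^2}{16\pi^2}\Big(\frac{13}{30\sqrt\eta}+\frac12\Big)<2.1\times10^{-3}.
$$
Thus $\mathrm{Re}\,f^G\le0.0097\,\xi$. If all $\mathrm{Re}\,\xi_i\ge0$, this improves to $0.0053\,\xi$.

In (2.3), the only negative spectral weight is the fraction $\zeta$ of the SM $Wh$ cut that has been removed. That cut is
$$
\mathrm{Im}\,\Sigma=\frac{g_W^2s}{192\pi}\,\varrho\,\Big(\varrho^2+\frac{12m_W^2}{s}\Big)\le\frac{3g_W^2s}{192\pi},
$$
where $\varrho\le1$ is the two-body phase space factor. Integrating from $s=(m_W+m_h)^2$ gives $f^W\le10^{-4}\zeta$.

Collecting all parts, the complete form factors obey
$$
\mathrm{Re}\,f_L+\sqrt\lambda\,|g_R|\le1.8\times10^{-3}\,\frac{|d|^2\,m_t^2}{M^2-m_t^2}+0.017\,\xi+10^{-4}\zeta .\tag{3.32}
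$$
The numerical coefficient of $\xi$ is generous. For a given spectrum, (3.30) and (3.31) are stronger.

### 3.2 The MSSM

The MSSM Higgs sector is a special case of Section 3.1. The gluino loops, which dominate at the benchmark of [1], are of the form (3.1). Here $\chi=\tilde g$, and $S_i$ and $S'_j$ are the six up-type and six down-type squarks. We allow arbitrary flavor mixing, left-right mixing and phases.

After the color sum,
$$
|a|^2=|\tilde a|^2=|c|^2=\frac{32\pi\alpha_s}{3}.
$$
Equation (3.2) holds, and $U^\dagger\tilde a=0$ because right-handed squarks are weak singlets. We assume $m_{\tilde g}>m_t$ and that all down-type squarks have masses of at least $M_{\tilde d}>m_W$. The up-type squark masses are unrestricted.

By (3.10), the gluino contribution to $\mathrm{Re}\,f_L$ is non-positive for all $q^2\le0$. On shell we use (3.12) and (3.15), together with
$$
\frac{xm^2}{\beta_j^2}\le1,\qquad \frac{\sigma_j^2}{1-\sigma_j^2}\le\frac{z\eta}{M_{\tilde d}^2-\eta}.
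$$
Since $\int dx\,z(2x+1)/3=5/18$, this gives
$$
\mathrm{Re}\,f_L^{\tilde g}\le\frac{5\alpha_s}{54\pi}\,\frac{m_W^2}{M_{\tilde d}^2-m_W^2}.\tag{3.33}
$$
For $M_{\tilde d}\ge350$ GeV, gluino loops cannot raise $f_L$ by more than $2\times10^{-4}$.

For $g_R$, choose $\Delta_0=x(m^2-1)$ in (3.16). This is allowed because
$$
\Delta_{ij}-\Delta_0=x(1-zu)+zuM_i^2+zw(M_j'^2-zu\eta)
$$
is a sum of non-negative terms. We have $|V^\dagger\Pi a|\le|c|^2$. Since $V^\dagger\tilde a=0$, we also have $|V^\dagger\Pi\tilde a|=|V^\dagger(\Pi-\frac12)\tilde a|\le|c|^2/2$. The remaining integrals are elementary and give
$$
|g_R^{\tilde g}|\le\frac{\alpha_s}{18\pi}\,\frac{m_W\,(3m_{\tilde g}+2m_t)}{m_{\tilde g}^2-m_t^2}.\tag{3.34}
$$
No squark parameter appears in this bound. It is below $2.6\times10^{-3}$ for $m_{\tilde g}\ge350$ GeV, and below $2.7\times10^{-4}$ for $m_{\tilde g}\ge2$ TeV. It applies equally to the $CP$-violating part.

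### 3.3 Top-color assisted technicolor

The spin-zero sector of the TC2 model used in [1] is a 2HDM with $d=0$ and $|c|=Y_\pi$, where
$$
Y_\pi^2=\frac{2m_t^2}{f_\pi^2}\Big(1-\frac{f_\pi^2}{v^2}\Big).
$$
As in [1], the technicolor share of the top mass is set to zero. The top-Higgs then has $\xi_i=1$, and all other $\xi_i$ vanish. Hence $\mathrm{Re}\,f^G+f^W\le0.0054$ whenever the $CP$-even scalars are not lighter than $m_h$.

In (3.21) we discard both squares and use $R\le z^2\eta/(1-\eta)$. For a charged top-pion of mass $M>1$, the result is
$$
\mathrm{Re}\,f_L\le-\frac{Y_\pi^2}{32\pi^2}\Big[M^2-\frac12-M^2(M^2-1)\ln\frac{M^2}{M^2-1}-\frac{\eta}{12(1-\eta)}\Big]+0.0054 .\tag{3.35}
$$
For $f_\pi=60$ GeV and $M=180$ GeV, the first term is $-0.016$. At one loop, $f_L$ is then lowered by more than 1% for every choice of the neutral masses in this range. Moreover, (3.20) shows that the contribution enhanced by $Y_\pi^2$ has this sign for all $M>1$.

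## 4 Conclusions

We have replaced numerical observations on the $tbW$ vertex by analytic one-loop inequalities. For any number of doublets and neutral singlets with $m_{H^\pm}>m_t$, the top-Yukawa loops with charged Higgs bosons lower $f_L$ and satisfy $|g_R|\le0.291\,|\mathrm{Re}\,f_L|$. No constant below $0.251$ is possible. In the alignment limit these loops always reduce $\Gamma(t\to bW)$, and their largest $|g_R|$, given by (3.26), is already reached with two doublets. Higgs mixing and bottom Yukawa couplings can violate the inequality by at most the amount in (3.32). Gluino loops obey (3.33) and (3.34) for arbitrary squark mixing.

The analysis assumes $m_b=0$ and does not bound $f_R$ and $g_L$. It does not cover chargino and neutralino loops, in which the $W$ also couples to the internal fermions. For gluino loops we have limited only an increase of $f_L$. The exact constant in (3.20) remains open.
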